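\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,total={6in,9in}]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title[Optimal convergence to the tangent map]{The Optimal Rate of Convergence to the Tangent Map for Weakly Holomorphic Maps into Symplectic Manifolds}
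\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weakly holomorphic maps from a manifold with a $C^{0,\alpha}$ almost complex structure into a closed symplectic manifold with a tame almost complex structure. If the pull-back of the symplectic form is closed, we show that the tangent map is unique at every point and we determine the optimal rate of convergence of the blow-ups. The rate is $\rho^{\min\{\alpha,1/Q\}}$, with a logarithmic factor when $\alpha=Q=1$. Here $Q\ge1$ is the integer part of the ratio between the density and the least area of a holomorphic sphere in the target. We also show that uniqueness fails without the closedness assumption, even for a smooth structure on the domain and for the target $\cp^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weakly holomorphic maps and the cycle condition}
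In the whole paper $(N,\omega)$ is a closed symplectic manifold and $J_N$ is a smooth almost complex structure \textbf{tamed} by $\omega$, that is, $\omega(a,J_Na)>0$ for $a\neq0$. We give $N$ the $J_N$-invariant metric $h$ determined by $h(a,a)=\omega(a,J_Na)$, and we define Sobolev maps through an isometric embedding of $N$ in a euclidean space. We set
\[
\hbar:=\inf\Big\{\int_{S^2}w^*\omega\ :\ w:S^2\to N\text{ non-constant and $J_N$-holomorphic}\Big\}\in(0,+\infty].
\]

\begin{dfn}
Let $M$ be a smooth manifold of dimension $2m$ with a continuous almost complex structure $J$. A map $u\in W^{1,2}_{loc}(M,N)$ is \textbf{weakly holomorphic} if $du\circ J=J_N\circ du$ almost everywhere. It satisfies the \textbf{cycle condition} if
\begin{equation}\label{cycle}
d(u^*\omega)=0\qquad\text{in the sense of distributions.}
\end{equation}
\end{dfn}

Condition \eqref{cycle} says that the $(2m-2)$-current $T_u:\psi\mapsto\int u^*\omega\wedge\psi$ has no boundary. It holds if $u$ is \textbf{locally approximable}, i.e.\ locally a strong $W^{1,2}$-limit of smooth maps into $N$. For $N=\cp^n$ the two properties are equivalent \cite{BCDH}.

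Our questions are local. We therefore work in a chart centred at the point under study, in which $J(0)$ is the standard structure $J_0=i$ of $\C^m$. Let $B_\rho$ be the ball of radius $\rho$ about the origin and $B:=B_1$. The \textbf{blow-ups} of $u$ are the maps $u_\rho(x):=u(\rho x)$. A weak $W^{1,2}(B)$-limit of $u_{\rho_k}$ with $\rho_k\to0$ is a \textbf{tangent map}, and a weak limit of $T_{u_{\rho_k}}$ is a \textbf{tangent cone}. Denoting by $\Omega_0$ the standard symplectic form, we put
\[
\Theta(\rho):=\frac{1}{c_m\rho^{2m-2}}\int_{B_\rho}u^*\omega\wedge\frac{\Omega_0^{m-1}}{(m-1)!},\qquad c_m:=\frac{\pi^{m-1}}{(m-1)!}.
\]
If $J$ is H\"older continuous and \eqref{cycle} holds, the \textbf{density} $\theta:=\lim_{\rho\to0}\Theta(\rho)$ exists (Proposition \ref{monotonicity}). For example, the map $[z_1:z_2]$ into $\cp^1$ has $\theta=\hbar$.

\subsection{Main results and earlier work}
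Caniato and Rivi\`ere \cite{CR} proved that the tangent map and the tangent cone are unique when $J$ is Lipschitz, $u$ is locally approximable and the target is a projective algebraic variety. They asked whether the same is true for almost K\"ahler targets. Our main result covers all tame targets and all H\"older structures, and it gives the speed of convergence.

\begin{thm}\label{main}
Let $m\ge2$ and $0<\alpha\le1$. Let $J$ be an almost complex structure of class $C^{0,\alpha}$ on $B\subset\C^m$ with $J(0)=J_0$, and let $u\in W^{1,2}(B,N)$ be weakly holomorphic and satisfy \eqref{cycle}. Set
\[
Q:=\max\Big\{1,\Big\lfloor\frac{\theta}{\hbar}\Big\rfloor\Big\},\qquad
\gamma:=\min\Big\{\alpha,\frac1Q\Big\},\qquad
\kappa(\rho):=\begin{cases}\rho^\gamma&\text{if }\gamma<1,\\ \rho\log(1/\rho)&\text{if }\gamma=1.\end{cases}
\]
Then $u$ has a unique tangent map $u_0$ and $T_u$ has a unique tangent cone $T_0$ at the origin. Moreover, there is $C>0$ such that for all small $\rho$
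\begin{align}
|\Theta(\rho)-\theta|+\int_{B_\rho}\frac{|\partial_ru|^2}{|x|^{2m-2}}\,dx&\le C\kappa(\rho)^2,\label{rate1}\\
\|u_\rho-u_0\|_{L^2(B)}&\le C\kappa(\rho),\label{rate2}\\
|\langle T_{u_\rho}-T_0,\psi\rangle|&\le C\kappa(\rho)\|d\psi\|_\infty\qquad\forall\,\psi\in\mathcal D^{2m-2}(B).\label{rate3}
\end{align}
\end{thm}

The rate cannot be improved for any $\alpha$ or any value of $\theta/\hbar\ge1$.

\begin{thm}\label{optimal}
Let $m\ge2$, $0<\alpha\le1$ and $\lambda\in[1,+\infty)$. There are a K\"ahler manifold $N$, a structure $J$ and a locally approximable map $u$ as in Theorem \ref{main} such that $\theta=\lambda\hbar$ and $\|u_\rho-u_0\|_{L^2(B)}\ge c\,\kappa(\rho)$, for some $c>0$ and all small $\rho$. If $\lambda$ is an integer, one can take $N=\cp^1$.
\end{thm}

One would like to dispense with \eqref{cycle}. Caniato \cite{Ca} recently showed that it follows from the Cauchy--Riemann equation when $J$ is real analytic and $N=\cp^n$, and he asked what happens for smooth $J$. In that case not even the uniqueness of the tangent map follows from the equation alone.

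\begin{thm}\label{counter}
For every $m\ge2$ there are a $C^\infty$ almost complex structure $J$ on $B\subset\C^m$ with $J(0)=J_0$ and a weakly holomorphic map $u\in W^{1,2}(B,\cp^1)$ with the following properties. The blow-ups $u_\rho$, $0<\rho<1$, are bounded in $W^{1,2}(B)$, and for every $s>0$ the map $s/(s+z_1)$ is a tangent map of $u$ at the origin.
\end{thm}

For minimizing harmonic maps, uniqueness holds when the target is analytic and some tangent map has an isolated singularity \cite{Si}, and it fails for general smooth targets \cite{Wh}. It also fails for general positive closed currents \cite{Ki1,BDM}, so Theorem \ref{main} cannot be deduced from positivity and closedness of $T_u$ only.

Weakly holomorphic maps from four-dimensional domains into projective varieties were studied by Rivi\`ere and Tian \cite{RT1}. In \cite{CR} a power decay is obtained for truncations of $T_u$. The exponent depends on the truncation, and no rate results for $u$ itself. A power rate with an unspecified exponent for pseudo-holomorphic maps is stated in the preprint \cite{PR} of Pumberger and Rivi\`ere, although the case of general targets is listed as open in the later paper \cite{CR}. For pseudo-holomorphic \emph{integral} cycles, Bellettini proved uniqueness of tangent cones in every dimension \cite{Be1} and a decay rate for the mass ratio in dimension two \cite{Be2}.

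\subsection{Key ideas for targets without hypersurfaces}
The proof in \cite{CR} decomposes $T_u$ into preimages of hyperplanes. A general target contains no complex hypersurface, so we slice the domain instead, and we use the target only through the number $\hbar$.

Call a complex line through the origin \emph{bad} at scale $\rho$ if $u$ has a definite amount of energy on its disc of radius $\rho$. On the other lines the energy decays at the required rate. The heart of the paper is Proposition \ref{key}: bad lines cannot almost fill a ball of $\cp^{m-1}$ whose radius is much larger than $\rho^\gamma$.

To prove it we restrict $u$ to the cuspidal curves $\zeta\mapsto(\zeta^Q,\zeta^{Q+1}c)$, $c\in\C^{m-1}$, starting inside such a ball. These curves wind $Q$ times around the origin, and a bad line soon acquires area almost $\hbar$. By Stokes' theorem, the area left for the curves is on average at most about $\theta-Q\hbar$, which is less than $\hbar$. Hence no bubble forms along them and the area carried by the lines they cross stays almost constant. This is absurd, because the curves end in a region where that area is small.

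The averages used in this argument are analogues of Kiselman's directional Lelong numbers \cite{Ki2}. Section 3 adapts the isoperimetric and bubbling arguments for holomorphic curves (see \cite{SU} and \cite[Chapter 4]{MS}) to families of approximate solutions. When $\gamma=1$ we first straighten a polar foliation by holomorphic discs, a device used for smooth structures in \cite{RT2,Be1}.

\subsection{Further comments and questions}
The taming form cannot be omitted. The projection of $\C^2\smallsetminus\{0\}$ onto the Hopf surface $(\C^2\smallsetminus\{0\})/2^{\mathbb Z}$ is a holomorphic $W^{1,2}_{loc}$ map whose blow-ups are periodic and non-constant in $\log\rho$.

The constant in Theorem \ref{main} comes from an argument by contradiction, and we have no effective bound for it. We make no claim of optimality when $\theta<\hbar$. Finally, it would be interesting to know whether \eqref{cycle} can be dropped for every tame target when $J$ is real analytic.

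\section{Almost monotonicity and restriction to complex lines}

Until the end of Section 5, $u$ is as in Theorem \ref{main}. We write $X(x):=x$ and $\nu:=X/|X|$. Constants $C,c>0$ may change from line to line. For a map $v$ into $N$ and a vector $W$ we set
\[
\en_v(W):=\tfrac12\big(|dv(W)|^2+|dv(iW)|^2\big),\qquad D_v(W):=dv(iW)-J_N\,dv(W).
\]
The \textbf{defect} $D_v$ is antilinear, so $|D_v(\lambda W)|=|\lambda||D_v(W)|$ for $\lambda\in\C$. Since $\omega(a,J_Na)=|a|^2$, we have
\begin{equation}\label{tame1}
|v^*\omega(W,iW)-\en_v(W)|\le C\en_v(W)^{1/2}|D_v(W)|,
\end{equation}
and in particular
\begin{equation}\label{tame2}
v^*\omega(W,iW)\ge\tfrac12\en_v(W)-C|D_v(W)|^2,\qquad |v^*\omega(W,iW)|\le C\en_v(W).
\end{equation}

We recall Lelong's formula in a convenient form. Let $S$ be a closed $2$-form with $L^1$ coefficients on a ball, and write $S=d\beta$ with $\beta\in L^1_{loc}$. Put
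\[
\tr S:=\sum_{j=1}^mS(e_j,ie_j),\qquad \Theta_S(r):=\frac1{c_mr^{2m-2}}\int_{B_r}\tr S,\qquad \Pi(x):=\int_0^{2\pi}\beta(iX)(e^{i\phi}x)\,d\phi.
\]
Thus $\Theta=\Theta_{u^*\omega}$. The divergence theorem and Cartan's formula give, almost everywhere,
\begin{equation}\label{Pi}
\Theta_S(r)=\fint_{\partial B_r}\Pi,\qquad d\Pi_x(W)=\int_0^{2\pi}S_{e^{i\phi}x}(e^{i\phi}W,ie^{i\phi}x)\,d\phi.
\end{equation}
Consequently
\begin{equation}\label{lelong}
\Theta_S(r)-\Theta_S(\rho)=\frac1{c_m}\int_{B_r\smallsetminus B_\rho}\frac{S(\nu,i\nu)}{|x|^{2m-2}}\,dx.
\end{equation}
These identities are linear in $\beta$ and pass from smooth to integrable forms by mollification. The same remark justifies the averaged applications of Stokes' theorem made below.

\begin{prop}[Almost monotonicity]\label{monotonicity}
The limit $\theta$ exists and equals the limit of $(2c_m\rho^{2m-2})^{-1}\int_{B_\rho}|du|^2$. Moreover, $\int_{B_s(x)}|du|^2\le Cs^{2m-2}$ for all balls $B_s(x)$ in a neighbourhood of the origin.
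\end{prop}
\begin{proof}
We have $D_u=du\circ(J_0-J)$, so $|D_u|\le C|x|^\alpha|du|$. By \eqref{tame1},
\[
\tr u^*\omega=\tfrac12|du|^2\big(1+O(|x|^\alpha)\big).
\]
From \eqref{tame2} and \eqref{lelong} we get $\Theta(\rho)\le(1+Cr^{2\alpha})\Theta(r)$ for $r$ small and $r/2\le\rho\le r$. By iteration this holds for all $\rho\le r$, with a larger $C$, and the first assertion follows. For the second, repeat the argument at the centre $x$, after a linear change of variables close to the identity which turns $J(x)$ into $J_0$.
\end{proof}

The numbers $Q$ and $\gamma$ are now defined, and
\begin{equation}\label{room}
\theta<(Q+1)\hbar,\qquad Q\gamma\le1.
\end{equation}
After a dilation we may assume that $u$ and $J$ are defined on $B_8$, that the bound of Proposition \ref{monotonicity} holds there, and that $[J]_{C^{0,\gamma}(B_8)}\le\delta_0$ for a small $\delta_0=\delta_0(m,\gamma)$.

\begin{dfn}
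A Lipschitz map $F:B\to\C^m$ is \textbf{admissible} if $F(0)=0$ and $|dF-\Id|\le\frac12|x|^{\gamma/2}$ almost everywhere.
\end{dfn}

Admissible maps are bi-Lipschitz. Let $F$ be one and let $v:=u\circ F$. We endow $\PP:=\cp^{m-1}$ with the Fubini--Study distance and the invariant probability measure. For a line $\ell\in\PP$ and $x\in\ell$ with $|x|=r<1$ we define
\begin{gather*}
E(\ell,r):=\int_{\ell\cap B_r}\en_v(\nu),\qquad A(\ell,r):=\int_{\ell\cap B_r}v^*\omega,\qquad \Delta(\ell,r):=\int_{\ell\cap B_r}|D_v(\nu)|^2,\\
L(\ell,r):=\int_0^{2\pi}|dv(iX)|^2(e^{i\phi}x)\,d\phi,\qquad G(\ell,r):=r^2\int_0^{2\pi}|dv|^2(e^{i\phi}x)\,d\phi.
\end{gather*}
When $\ell$ is omitted, the mean over $\PP$ is understood. For instance,
\[
E(r)=\frac1{c_m}\int_{B_r}\frac{\en_v(\nu)}{|x|^{2m-2}}\,dx.
\]

\begin{lem}\label{lines}
The following facts hold, uniformly with respect to the admissible map $F$.
\begin{enumerate}
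\item The form $S:=v^*\omega$ is closed, $|D_v|\le C|x|^{\gamma/2}|dv|$, and $\int_{B\cap B_s(x)}|dv|^2\le Cs^{2m-2}$.
\item If $U\subset\PP$ is a ball of radius $s\le1$, then $\fint_U\int_{r/2}^rG(\ell,t)\,\frac{dt}{t}\,d\ell\le Cs^{-2}$.
\item $E(r)\to0$ as $r\to0$. In particular, $v|_{\ell\cap B}\in W^{1,2}$ for a.e.\ $\ell$.
\item $\Pi(x)=\theta+A([x],|x|)$ almost everywhere. For a.e.\ $r$ we have $A(\cdot,r)\in W^{1,1}(\PP)$ and $|\nabla A(\cdot,r)|\le C\sqrt{L(\cdot,r)G(\cdot,r)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Bi-Lipschitz maps pull back closed $L^1$ forms to closed forms, and
\begin{equation}\label{chain}
D_v(W)=du\big(dF(iW)-J(F)\,dF(W)\big).
\end{equation}
With Proposition \ref{monotonicity}, this gives (1). For (2), cover the part of $B_r\smallsetminus B_{r/2}$ lying over $U$ by $Cs^{-2}$ balls of radius $rs$.

The set $F(B_r)$ lies between the balls of radii $r(1\pm r^{\gamma/2})$. By \eqref{tame1} and a change of variables, $\Theta_S(r)\to\theta$ uniformly in $F$. By \eqref{tame2}, \eqref{lelong} and (1), we have $\frac12E(r)\le\Theta_S(r)-\theta+Cr^\gamma$, which proves (3).

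By \eqref{Pi}, $\Pi$ and $A$ have the same radial derivative, so $\Pi-A$ is a function of $\ell$ alone. Also by \eqref{Pi}, the gradient of $\Pi$ along $\PP$ is at most $C\sqrt{LG}$. By (2) and (3), both $A(\cdot,r)$ and this gradient tend to $0$ in $L^1(\PP)$ along a sequence of radii $r\to0$. Hence $\Pi-A$ is constant, and the first identity in \eqref{Pi} shows that the constant is $\theta$.
\end{proof}

\section{Almost holomorphic cylinders}

\subsection{Two lemmata on a single curve}
Let $\Sigma$ be a disc, a cylinder $[a,b]\times S^1$ or the sphere, and let $w\in W^{1,2}(\Sigma,N)$ have boundary values of class $W^{1,2}$. In accordance with the notation above, $E:=\frac12\int|dw|^2$ is its energy, $\Delta:=\int|\partial_yw-J_N\partial_xw|^2\,dx\,dy$ in conformal coordinates, and $L:=\int_{\partial\Sigma}|\partial_\phi w|^2\,d\phi$.

\begin{lem}[Small energy]\label{small}
There are $\eps_0,C>0$, depending only on $N$, such that $E\le\eps_0$ implies
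\[
E\le\big(\tfrac12+C\sqrt E\big)L+\Delta.
\]
\end{lem}
\begin{proof}
We may assume $L\le2E$. Let $\omega_1:=h(J_N\cdot,\cdot)$, so that $E=\int_\Sigma w^*\omega_1+\frac12\Delta$. Each boundary loop has diameter at most $C\sqrt L$. Fill it with its harmonic extension in normal coordinates. By Fourier expansion these caps have total energy at most $(\frac12+C\sqrt L)L$, and their energy bounds the integral of $\omega_1$ over them.

We obtain a sphere $\hat w$ of area at most $CE$. Extend $\omega_1$ to a compactly supported form on the ambient euclidean space. By the isoperimetric inequality \cite{FF}, a $2$-cycle of area $a$ bounds a $3$-current of mass at most $Ca^{3/2}$. Applying this to smooth approximations of $\hat w$ gives $|\int\hat w^*\omega_1|\le CE^{3/2}$. Thus
\[
E\le\big(\tfrac12+C\sqrt E\big)L+CE^{3/2}+\tfrac12\Delta,
\]
and we absorb the term $CE^{3/2}$.
\end{proof}

For a weakly holomorphic $w$, Lemma \ref{small} gives a power decay of the energy on small discs. So $w$ is H\"older continuous, and then smooth by elliptic regularity.

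\begin{lem}[No bubble below $\hbar$]\label{gap}
For all $b<\hbar$ and $\eps>0$ there is $\delta>0$, independent of $\Sigma$, such that $E\le b$ and $L+\Delta\le\delta$ imply $E\le\eps$.
\end{lem}
\begin{proof}
Otherwise, capping the boundary loops gives maps $w_k\in W^{1,2}(S^2,N)$ with $\eps\le E\le b+o(1)$ and $\Delta\to0$. Fix $\eta>0$ small with respect to $\eps$ and $\eps_0$. Let $r_k\le1$ be the least radius of a round disc on which $w_k$ has energy $\eta$. The concentric disc of radius $2r_k$ carries energy at most $C\eta<\eps_0/2$.

Pass to a subsequence and, if $r_k\to0$, rescale this disc to unit size. The weak limit is weakly holomorphic on $S^2$ or on $\C$ and has energy at most $b<\hbar$. It defines a smooth holomorphic sphere, hence it is constant.

We can therefore select circles of radii in $(r_k,2r_k)$ on which the rescaled maps are bounded in $W^{1,2}$ and converge to a constant in $L^2$, hence uniformly and in $H^{1/2}$. Cap the discs bounded by these circles with harmonic extensions, whose energy is $o(1)$. The resulting spheres have $\eta\le E\le\eps_0$ and $\Delta\to0$, against Lemma \ref{small}.
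\end{proof}

\subsection{Families of cylinders}
Let $\BB$ be the unit ball of $\C^{m-1}$ and let $l\ge2$ be an integer. We consider $V\in W^{1,2}([0,l]\times S^1\times\BB,N)$, with variables $(\tau,\phi,c)$, such that $V^*\omega$ is closed and
\begin{equation}\label{transversal}
\int_{[k-1,k]\times S^1\times(\BB\cap B_t(c))}|d_cV|^2\le\Lambda\,t^{2m-4}
\end{equation}
for $k=1,\dots,l$ and all balls $B_t(c)\subset\C^{m-1}$. We write
\[
f_k:=\fint_\BB\int_{[k-1,k]\times S^1}\en_V(\partial_\tau),\qquad \Delta_k:=\fint_\BB\int_{[k-1,k]\times S^1}|D_V(\partial_\tau)|^2,
\]
where $i\partial_\tau=\partial_\phi$. With $\chi(\tau):=\min\{\tau,1,l-\tau\}$, we also put
\[
a(c):=\int_{[0,l]\times S^1\times\{c\}}\chi\,V^*\omega.
\]
Some cylinders of the family may contain bubbles. The next statement says that they do not affect the averages.

\begin{prop}\label{family}
For every $b<\hbar$ there are $\delta,C>0$, depending on $b,\Lambda,m,N$ but not on $l$, with the following property. If
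\[
\fint_\BB a\le b\qquad\text{and}\qquad \eta:=\sqrt{f_1}+\sqrt{f_l}+\sum_{k=1}^l\sqrt{\Delta_k}\le\delta,
\]
then $\sum_{k=1}^l\sqrt{f_k}\le C\eta$.
\end{prop}
\begin{proof}
Let $E(c)$ and $\Delta(c)$ refer to the cylinder $V(\cdot,\cdot,c)$. Let $F(c)$ and $G(c)$ be the integrals of $\en_V(\partial_\tau)$ and of $|d_cV|^2$ over its two end collars of length one. By \eqref{tame1}, \eqref{tame2} and the closedness of $V^*\omega$,
\begin{equation}\label{aE}
|a|\le CE,\qquad |a-E|\le C\big(F+\sqrt{E\Delta}\big),\qquad |\nabla a|\le C\sqrt{FG}.
\end{equation}
For the last bound, note that $\partial_ja=-\int\chi'\,V^*\omega(\partial_j,\partial_\phi)$. In particular $E\le2a+C(F+\Delta)$. We can cut each cylinder along one circle in each collar so that $L\le2F$.

\textbf{Step 1}. We claim that there is $\eps_1>0$ such that
\begin{equation}\label{hole}
\fint_\BB E\le\eps_1\quad\Longrightarrow\quad\int_\BB E\le C\int_\BB(F+\Delta).
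\end{equation}
Let $\eps:=\eps_0/8$ and $\Omega_j:=\{a\ge j\eps\}$. Outside $\Omega_2$ we have $E\le C(F+\Delta)$. Indeed, this follows from Lemma \ref{small} if $E\le\eps_0$, and from $2a\le E/2$ otherwise. Since $\eps\le a\le CE$ on $\Omega_1$, we also get
\[
|\Omega_1\smallsetminus\Omega_2|\le C\int_\BB(F+\Delta).
\]
It remains to bound $\int_{\Omega_2}a$, which is at most a constant times $\mathcal S:=\sum_{j\ge2}|\Omega_j|<\infty$.

By a bi-Lipschitz change of the variable $c$, we replace $\BB$ with a cube. Let $\mu:=2^{-2m-1}$. For $\eps_1$ small, $\Omega_2$ has density at most $\mu$ in this cube. Fix $j\ge1$. Up to a null set, $\Omega_{j+1}$ is covered by the maximal dyadic cubes $K$ in which its density exceeds $\mu$. In each of them that density is at most $1/8$.

If $\Omega_j$ fills half of $K$, then $|\Omega_{j+1}\cap K|\le\frac14|\Omega_j\cap K|$. If not, the function $\min\{\eps,(a-j\eps)_+\}$ vanishes on half of $K$. Let $t$ be the side of $K$. Poincar\'e's inequality, \eqref{aE} and \eqref{transversal} then give
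\[
\eps\mu\le Ct\fint_K\mathbf 1_{\Omega_j\smallsetminus\Omega_{j+1}}\sqrt{FG}\le C\Big(\fint_K\mathbf 1_{\Omega_j\smallsetminus\Omega_{j+1}}F\Big)^{1/2}.
\]
Adding over the cubes, we find
\[
|\Omega_{j+1}|\le\tfrac14|\Omega_j|+C\int_{\Omega_j\smallsetminus\Omega_{j+1}}F.
\]
The sum over $j\ge1$ yields $\mathcal S\le\frac14|\Omega_1\smallsetminus\Omega_2|+\frac12\mathcal S+C\int F$, and \eqref{hole} follows.

\textbf{Step 2}. We check that $\fint E\le\eps_1$ if $\delta$ is small. Let $\bar a:=\fint a$. By Poincar\'e's inequality, $\fint|a-\bar a|\le C\eta$. So there is $c$ with $|a(c)-\bar a|\le C\eta$ and $F(c)+\Delta(c)\le C\eta^2$. By \eqref{aE}, $E(c)\le b+o(1)$ as $\delta\to0$. Lemma \ref{gap} gives $E(c)=o(1)$. Hence $\bar a=o(1)$ and $\fint E\le2\bar a+C\eta^2=o(1)$. Now \eqref{hole} shows that $\sum_kf_k\le C\eta^2$.

\textbf{Conclusion}. Step 1 applies also to every subcylinder with integer ends. Fix $k$ and let $W_j:=\sum_{|k'-k|\le j}f_{k'}$ for $0\le j\le j_k:=\min\{k-1,l-k\}$. By \eqref{hole} there is $\vartheta\in(0,1)$ such that
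\[
W_{j-1}\le\vartheta W_j+\sum_{|k'-k|\le j}\Delta_{k'}.
\]
Therefore $f_k\le C\vartheta^{j_k}\eta^2+C\sum_{k'}\vartheta^{|k'-k|}\Delta_{k'}$. We take square roots and add over $k$.
\end{proof}

\section{The fundamental estimate on the set of bad lines}

From now on we make the following choice. If $\gamma<1$, we take $v:=u$. If $\gamma=1$, we take $v:=u\circ\Phi$, where $\Phi$ is the admissible map of Lemma \ref{polar}. In the second case $Q=1$, and $D_v(X)=0$ by \eqref{chain}.

\begin{prop}\label{key}
For every $\eps>0$ there are $K,c_0>0$ such that, if $K\rho^\gamma\le s\le1$, every ball $U\subset\PP$ of radius $s$ satisfies
\[
\big|\{\ell\in U:E(\ell,\rho)\le\eps\}\big|\ge c_0|U|.
\]
\end{prop}
\begin{proof}
Suppose not. Then there are sequences of radii $\rho,s$ and of balls $U$, whose index we omit, such that $\rho^\gamma/s\to0$ and the proportion of lines in $U$ with $E(\ell,\rho)\le\eps$ tends to $0$. The symbol $o(1)$ refers to this sequence. By Lemma \ref{lines}(3), $s\to0$. All our bounds are unitarily invariant, so we may assume that $U$ is centred at $[e_1]$. We write $x=(x_1,x')\in\C\times\C^{m-1}$.

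Divide $s$ by a factor which tends to infinity slowly enough. We can then assume that $s=e^{-n}$ with $n$ an integer, that
\[
\sigma:=\rho^\gamma/s\to0,
\]
and that for each fixed $R\ge1$ the proportion of lines with $E(\ell,\rho)\le\eps$ in the ball of radius $Rs$ tends to $0$. For $0\le k\le n$ put
\[
r_k:=\rho e^{Qk},\qquad s_k:=se^k.
\]
Since $Q\gamma\le1$, we have $r_k^\gamma\le\sigma s_k$. In particular $r_n\to0$, while $s_n=1$.

\textbf{Step 1: recentring}. This step is performed only if $\gamma<1$. The Cauchy transform provides a $\C^m$-valued function $g$ on the unit disc such that
\[
dg(i)-i\,dg(1)=\big(J(x_1e_1)-J_0\big)e_1,\qquad \|g\|_{C^{1,\gamma}}\le C\delta_0.
\]
Subtracting a holomorphic affine map, we get $g(0)=0$ and $dg(0)=0$. Let $\xi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set
\[
F(x):=x+\xi(|x_1|/\rho)\,g(x_1).
\]
Then $|dF-\Id|\le C\delta_0|x|^\gamma$, so $F$ is admissible. For the rest of the proof we replace $v=u$ by $v=u\circ F$. This does not change $E(\cdot,\rho)$, and Lemma \ref{lines} holds uniformly along the sequence. By \eqref{chain} and the choice of $g$,
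\begin{equation}\label{recentred}
|D_v|\le C|x|^\gamma|dv|,\qquad |D_v(e_1)|\le C\big(|x'|+|x|^{1+\gamma}\big)^\gamma|dv|\quad\text{for }|x_1|\ge2\rho.
\end{equation}

\textbf{Step 2: the cuspidal curves}. For $(\tau,\phi,c)\in[0,n]\times S^1\times\BB$ and $\zeta:=e^{\tau+i\phi}$ define
\[
\Psi(\tau,\phi,c):=\rho\,\zeta^Q\,(1,s\zeta c),\qquad V:=v\circ\Psi.
\]
The map $\Psi$ is a $Q$-fold covering of its image, so $V^*\omega$ is closed. Let $Y:=(0,x')$ and $Z:=QX+Y$. Then $\partial_\tau\Psi=Z$ and $\partial_\phi\Psi=iZ$, while $iY$ corresponds to the rotation of $c$. We write
\[
\langle\varphi\rangle_k:=\fint_\BB\int_{[k-1,k]\times S^1}\varphi\circ\Psi,
\]
and we call the image of this domain of integration the $k$-th tube.

On the $k$-th tube, $|x|$ is comparable to $r_k$, $|x'|\le r_ks_k$ and $|d_cV|\le r_ks_k|dv|$. The Jacobian of $\Psi$ is comparable to $r_k^2(r_ks_k)^{2m-2}$. The part of the tube where $c$ lies in a ball of radius $t\le1$ is covered by $C(s_kt)^{-2}$ balls of radius $r_ks_kt$. Hence Lemma \ref{lines}(1) gives \eqref{transversal} with a fixed $\Lambda$, and also
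\begin{equation}\label{tube}
\langle|dv|^2\rangle_k\le C(r_ks_k)^{-2}.
\end{equation}

Next we estimate $\Delta_k=\langle|D_v(Z)|^2\rangle_k$, where $Z=(Qx_1,(Q+1)x')$. Let $\gamma<1$. By \eqref{recentred} and $r_k^\gamma\le s_k$, we have $|D_v(Z)|\le Cr_k(r_ks_k)^\gamma|dv|$ on the $k$-th tube for $k\ge2$. So $\sqrt{\Delta_k}\le C\sigma s_k^\gamma$ for $k\ge2$, while $\sqrt{\Delta_1}\le C\sigma$. If $\gamma=1$, then $D_v(Z)=D_v(Y)$ and $\sqrt{\Delta_k}\le Cr_k^{1/2}$. In both cases
\begin{equation}\label{sumdefect}
\sum_{k=1}^n\sqrt{\Delta_k}=o(1).
\end{equation}

With $S=v^*\omega=d\beta$, we introduce
\[
p_k:=\langle\beta(iX)\rangle_k-\theta,\qquad q_k:=\langle\beta(iY)\rangle_k.
\]
The flows of $iX$ and $iY$ commute with that of $Z$ and preserve the averages at each fixed $\tau$. Lemma \ref{lines}(4) therefore shows that $p_k$ is the mean of $A([x],|x|)$ over the $k$-th tube. Moreover, for $k<l$ and $\chi:=\min\{\tau-k+1,1,l-\tau\}$, Cartan's formula gives
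\begin{align}
(Qp_l+q_l)-(Qp_k+q_k)&=\fint_\BB\int_{[k-1,l]\times S^1}\chi\,S(Z,iZ)\circ\Psi,\label{flux1}\\
q_l-q_k&=\fint_\BB\int_{[k-1,l]\times S^1}\chi\,S(Z,iY)\circ\Psi.\label{flux2}
\end{align}

\textbf{Step 3: the two ends}. By \eqref{room} we can fix $0<b<b'<\hbar$ with $\theta-Qb<b'$. We claim that there is $k_0$ such that, for each fixed integer $M>k_0$,
\begin{align}
p_k&\ge b-o(1),& q_k&\ge-o(1)&&\text{for }k_0\le k\le M,\label{inner}\\
p_l&=o(1),& q_l&\le\theta+o(1)&&\text{for }n-M\le l\le n.\label{outer}
\end{align}

We begin with $p_k$. For every $\gamma$ we have $|D_v(\nu)|\le C|x|^\gamma|dv|$. By Lemma \ref{lines}(2), the mean of $\Delta([x],|x|)$ over the $k$-th tube is at most $Cr_k^{2\gamma}s_k^{-2}\le C\sigma^2$. So, outside a proportion $o(1)$ of the tube,
\[
E([x],\rho)>\eps\qquad\text{and}\qquad\Delta([x],|x|)\le\sigma.
\]
Suppose that $A([x],|x|)<b$ at such a point. Then $E([x],|x|)\le b'$ by \eqref{tame1}. Since $\log(|x|/\rho)\ge k-1$, there is $r\in(\rho,|x|)$ with $L([x],r)\le2b'/(k-1)$. For $k\ge k_0(b',\eps)$ and $\sigma$ small, Lemma \ref{gap} gives $E([x],r)\le\eps$, which is false. Thus $A\ge b$ at these points. At the others $A\ge-C\Delta$, and the bound for $p_k$ follows.

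The section of the tube at fixed $x_1$ is a ball $\{|x'|<t\}$ with $t\le r_ks_k$. Integrating by parts on it and using \eqref{tame2}, Lemma \ref{lines}(1) and \eqref{tube}, we get
\[
q_k=\frac12\Big\langle(t^2-|x'|^2)\sum_{j\ge2}S(e_j,ie_j)\Big\rangle_k\ge-Cr_k^\gamma.
\]
This proves \eqref{inner}.

For $l\ge n-M$ we have $s_l\ge e^{-M}$. Hence $|p_l|\le C_ME(2r_n)=o(1)$ by Lemma \ref{lines}(3). Finally, $\theta+p_l-q_l=\langle\beta(ix_1e_1)\rangle_l$. By Stokes' theorem, this is the mean over the tube of the integral of $S$ on the disc $\{|y_1|<|x_1|\}\times\{x'\}$. By \eqref{tame2} it is at least
\[
-C_M\,r_n^{2-2m}\int_{B_{2r_n}}|D_v|^2\ge-C_M\,r_n^\gamma.
\]
This proves \eqref{outer}.

\textbf{Conclusion}. For $k,l$ as in \eqref{inner} and \eqref{outer}, the quantity \eqref{flux1} is at most $\theta-Qb+o(1)$, hence eventually at most $b'$. Taking $k=k_0$ and $l=n$, and using \eqref{tame2} and \eqref{sumdefect}, we obtain $\sum_{k_0<j<n}f_j\le2b'+o(1)$. So, for $M\ge2k_0$, there are $k\in(k_0,M]$ and $l\in[n-M,n)$ with $f_k+f_l\le C/M$.

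For $M$ large, Proposition \ref{family} applies on $[k-1,l]$ with the bound $b'$, and gives
\[
\sum_{j=k}^l\sqrt{f_j}\le CM^{-1/2}+o(1),
\]
with $C$ independent of $M$. Now \eqref{flux1} is bounded in absolute value by $C\sum f_j$. Since $|S(Z,iY)|\le C|\partial_\tau V||d_cV|$, \eqref{flux2} is bounded by $C\sum\sqrt{f_j}$. Therefore
\[
b-o(1)\le p_k-p_l\le CM^{-1/2}+o(1),
\]
which is impossible for $M$ large.
\end{proof}

\section{Proof of the main theorem}

Let $v$ be the map chosen at the beginning of Section 4, and fix $\eps\in(0,\eps_0]$. Since $|A|\le CE$, Proposition \ref{key} provides $K$ such that, for $r$ small, the function $(A(\cdot,r)-\eps/4)_+$ vanishes on a fixed proportion of every ball of radius $Kr^\gamma$. We cover $\PP$ by such balls with bounded overlap, and on each of them we use Poincar\'e's inequality and Lemma \ref{lines}(4). This gives
\[
\int_\PP\big(A(\ell,r)-\eps/4\big)_+\,d\ell\le C_\eps r^\gamma\sqrt{L(r)G(r)}.
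\]
Where $E>\eps$ we have $E/4\le(A-\eps/4)_++C\Delta$ by \eqref{tame2}. Hence, for a.e.\ small $r$,
\begin{equation}\label{bad}
\int_{\{E(\cdot,r)>\eps\}}E(\ell,r)\,d\ell\le C_\eps r^\gamma\sqrt{L(r)G(r)}+C\Delta(r).
\end{equation}
Recall also that $\int_{r/2}^rG(t)\,dt/t\le C$.

\subsection{The case $\gamma<1$}
Here $v=u$ and $\Delta(r)\le Cr^{2\gamma}$. We apply Lemma \ref{small} to the lines with $E\le\eps$ and \eqref{bad} to the others. With Young's inequality we get
\[
E(r)\le\big(\tfrac12+C\sqrt\eps\big)L(r)+C_\eps r^{2\gamma}\big(1+G(r)\big).
\]
From $|D_u|\le C|x|^\gamma|du|$ we also have $L(r)\le(1+\eps)\,rE'(r)+C_\eps r^{2\gamma}G(r)$. Fix $\gamma'\in(\gamma,1)$. For $\eps$ small enough it follows that
\[
\big(r^{-2\gamma'}E(r)\big)'\ge-Cr^{2\gamma-2\gamma'-1}\big(1+G(r)\big).
\]
Integration from $\rho$ to a fixed radius yields $E(\rho)\le C\rho^{2\gamma}$.

\subsection{The case $\gamma=1$}
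Here $v=u\circ\Phi$ is holomorphic on almost every line, so $\Delta=0$ and $L=r\partial_rE$. Take $\eps=\eps_0$. By Lemma \ref{small}, on each line the function $\frac12\log E+2C\sqrt E-\log r$ is non-decreasing as long as $0<E\le\eps_0$. Hence
\begin{equation}\label{schwarz}
E(\ell,r)\le\eps_0\quad\Longrightarrow\quad E(\ell,\rho)\le C\eps_0(\rho/r)^2\quad\text{for }\rho\le r.
\end{equation}
Put $y_k:=4^kE(2^{-k})$. We use \eqref{bad} at a radius $r\in(2^{-j},2^{1-j})$ for which $L(r)\le CE(2^{1-j})$ and $G(r)\le C$. For $j\ge j_0$ this gives
\[
4^j\int_{\{E(\cdot,2^{-j})>\eps_0\}}E(\ell,2^{-j})\,d\ell\le C\sqrt{y_{j-1}}.
\]
Given $k\ge j_0$, sort the lines according to the largest $j\in[j_0,k]$, if any, with $E(\ell,2^{-j})>\eps_0$. By \eqref{schwarz} we obtain $y_k\le C+C\sum_{j<k}\sqrt{y_j}$, whence $y_k\le Ck^2$. In other words, $E(\rho)\le C\kappa(\rho)^2$.

By Lemma \ref{polar}, $|d\Phi_x(\nu(x))-\nu(\Phi(x))|\le C\kappa(|x|)$ for small $|x|$. Together with $|D_u|\le C|x||du|$ this implies
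\[
\en_u(\nu)\circ\Phi\le C\en_v(\nu)+C\kappa(|x|)^2|dv|^2.
\]
By a change of variables and Lemma \ref{lines}(1), the bound passes from $v$ to $u$.

\subsection{Convergence of the blow-ups}
In both cases we have shown that
\[
\int_{B_\rho}\frac{\en_u(\nu)}{|x|^{2m-2}}\,dx\le C\kappa(\rho)^2.
\]
By \eqref{tame2} and \eqref{lelong}, this gives \eqref{rate1}. It also gives $\|du_\rho(X)\|_{L^2(B)}\le C\kappa(\rho)$, while $\|du_\rho\|_{L^2(B)}\le C$ by Proposition \ref{monotonicity}. Now
\[
\rho\,\partial_\rho u_\rho=du_\rho(X),\qquad \rho\,\partial_\rho(u_\rho^*\omega)=d\big(\iota_Xu_\rho^*\omega\big),
\]
where the second identity uses \eqref{cycle}, and $\|\iota_Xu_\rho^*\omega\|_{L^1(B)}\le C\kappa(\rho)$. Since $\int_0^\rho\kappa(r)\,dr/r\le C\kappa(\rho)$, both $u_\rho$ and $T_{u_\rho}$ converge, with the bounds \eqref{rate2} and \eqref{rate3}. The blow-ups are bounded in $W^{1,2}(B)$, so they also converge weakly in that space. Theorem \ref{main} is proved.\qed

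\section{Examples}

We identify $\cp^1$ with $\C\cup\{\infty\}$.

\subsection{Optimality of the rate}
We prove Theorem \ref{optimal}. Let $Q=\lfloor\lambda\rfloor$. Take $N=\cp^1\times\cp^1$ with factors of areas $\lambda/Q$ and $1$, so that $\hbar=1$. If $\lambda=Q$, the second factor may be omitted. Our maps are constant in the second factor.

The quotient of two coprime holomorphic functions belongs to $W^{1,2}_{loc}$ and satisfies \eqref{cycle}. Its density is the area of the sphere times the smaller of the two vanishing orders. These properties persist under composition with the shear $(z_1+g(z_2),z_2,\dots,z_m)$, if $g\in C^1$ and $g(0)=0$, $dg(0)=0$. The pull-back of $J_0$ by the shear has the $(1,0)$-forms $dz_1+g_{\bar z}\,d\bar z_2$, $dz_2,\dots,dz_m$, so it is as regular as $g_{\bar z}$. Each map below therefore has density $\lambda$, and it is locally approximable by \cite{BCDH}.

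\begin{enumerate}
\item If $\gamma=1/Q<1$, take $J=J_0$ and $u=z_2^{Q+1}/z_1^Q$. Then $u_\rho=\rho u\to0$, and $|u_\rho|\ge1$ on a subset of $B$ of measure at least $c\rho^{2/Q}$.
\item If $\gamma=\alpha<1/Q$, take $g(z)=z|z|^\alpha$ and $u=(z_1/z_2+|z_2|^\alpha)^Q$. Then $J\in C^{0,\alpha}$ and $u_\rho=(z_1/z_2+\rho^\alpha|z_2|^\alpha)^Q$.
\item If $\gamma=1$, take $g(z)=z^2\log|z|^2$ and $u=z_1/z_2+z_2\log|z_2|^2$. Then $g_{\bar z}=z^2/\bar z$ is Lipschitz and $u_\rho=z_1/z_2+\rho z_2\log|\rho z_2|^2$.
\end{enumerate}
In the last two cases $|u_\rho-u_0|\ge c\kappa(\rho)$ on a fixed ball away from $\{z_1z_2=0\}$. The required lower bound follows in all three cases.\qed

\subsection{Cutting off a pole}
If $\mathcal A$ is a field of antilinear endomorphisms of $\C^2$ with $|\mathcal A|<1$, the equation $\bar\partial u=\partial u\circ\mathcal A$ says that $u$ is holomorphic for
\begin{equation}\label{JA}
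J:=(\Id+\mathcal A)^{-1}J_0\,(\Id+\mathcal A).
\end{equation}
Derivatives of functions with poles are understood pointwise, away from the poles. Let $\mathcal D:=\{|z|\le2,\,|w|\le2\}\subset\C^2$. Theorem \ref{counter} rests on the following construction.

\begin{lem}\label{cut}
Let $H$ be holomorphic near $\mathcal D$, with $H_z$ and $H_w$ nowhere zero on $\mathcal D$. For every large integer $n_0$ there are $f\in W^{1,2}_{loc}(\C^2,\cp^1)$ and a smooth field $\mathcal A$ of antilinear endomorphisms such that:
\begin{enumerate}
\item $f=e^{-n_0}/z$ and $\mathcal A=0$ on $\frac14\mathcal D$, while $f=0$ and $\mathcal A=0$ outside $\frac34\mathcal D$;
\item $u:=H+f$ satisfies $\bar\partial u=\partial u\circ\mathcal A$ a.e.\ on $\mathcal D$;
\item $\int|df|^2(1+|f|^2)^{-2}$ is bounded by an absolute constant;
\item $\mathcal A\to0$ in $C^\infty$ as $n_0\to\infty$.
\end{enumerate}
\end{lem}
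\begin{proof}
The error made by cutting off a pole can be absorbed into $\mathcal A$ if another term supplies a much larger residue at the same place. That term has poles of its own, which must be cut off in turn. So $f$ will be the sum of an infinite tree of functions, which we call \emph{blocks}.

\textbf{Step 1: the blocks}. Put
\[
n_{j+1}:=n_j^{10},\qquad \tau_j:=n_j^{-2},\qquad \sigma_0:=e^{-n_0},\qquad \sigma_{j+1}:=e^{-\sqrt{n_j}}.
\]
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and let $\chi_j(t):=\chi(t/\tau_{j+1})$. The block of generation $0$ is
\[
\sigma_0\,\chi_0(|z|-1)\,\chi_0(|w|-1)/z.
\]
Its pole is cut off along the circle $\{z=0,|w|=1\}$. We call this circle its \emph{rim}, and we attach to it the only block of generation $1$.

A block of generation $j\ge1$ is attached to a rim of its parent. After translating and possibly exchanging the coordinates, this rim is $\{z=0,|w|=R\}$ with $\tau_{j-1}\le R\le2$. Write $n=n_j$ and $\tau=\tau_j$. The block is $\sigma_j\,\mathsf a(z)\mathsf b(w)$, where
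\[
\mathsf a(z):=\frac{\chi_j(|z|-3\tau)}{z\big(1+(\frac z{2\tau})^n\big)},\qquad
\mathsf b(w):=\frac{\chi_j\big(\big||w|-R\big|-3\tau\big)}{\big(1+(\frac{w}{R+2\tau})^{n^3}\big)\big(1+(\frac{R-2\tau}{w})^{n^3}\big)}.
\]
It is supported in its \emph{tube} $\{|z|\le4\tau,\ ||w|-R|\le4\tau\}$. It has $n+1$ polar lines $\{z=p\}$, each with the two rims $\{z=p,|w|=R\pm3\tau\}$. It also has $2n^3$ polar lines $\{w=p\}$, each with the rim $\{w=p,|z|=3\tau\}$.

The line $\{z=0\}$ is polar for the parent too. Near one of its two rims the parent vanishes. Near the other, which we call \emph{covered}, the cut-off factors of the parent equal $1$. We attach a child to every rim except the covered one.

For a block $F$ of generation $j$, let $\Sigma(F)$ be the set of points of $\spt F$ at which the argument of one of its two cut-off factors lies in $[-\tau_{j+1},\tau_{j+1}]$. Outside $\Sigma(F)$ we have $\bar\partial F=0$. Parallel polar lines of $F$ are at least $n_j^{-5}$ apart, whereas $\tau_{j+1}=n_j^{-20}$. For $n_0$ large this has two consequences.
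\begin{enumerate}
\item[(a)] The tubes of the children of $F$ are disjoint and, if $j\ge1$, lie in the tube of $F$. Each of them meets only one polar line of $F$.
\item[(b)] The tube of a grandchild of $F$ misses $\Sigma(F)$. Moreover, it either misses $\spt F$ or stays at distance at least $\tau_{j+1}$ from the polar lines of $F$.
\end{enumerate}
To see (b), use the coordinates of the child. Within its tube, $\Sigma(F)$ lies in $\{||w|-R|\le\tau_{j+1}\}$, whereas the rims of the child satisfy $||w|-R|\ge2\tau_{j+1}$. Those not contained in $\{z=0\}$ also satisfy $|z|\ge2\tau_{j+1}$, and $F$ vanishes near the uncovered rim in $\{z=0\}$.

A block of generation $j$ has at most $n_j^4$ children, so there are at most $n_j^{4/9}$ blocks of generation $j$. For $j\ge1$, the polar lines of each meet its support in a set of area at most $C(n_j\tau_j+n_j^3\tau_j^2)\le C/n_j$. Hence the \emph{total polar area} of all the blocks is bounded by an absolute constant.

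Let $K$ be the compact set of points which belong to tubes of all generations. Its projection on each coordinate axis has area at most $Cn_j^{4/9}\tau_j$ for every $j$, so it is a null set. We define $f$ as the sum of all the blocks. The sum is locally finite outside $K$.

\textbf{Step 2: size of the blocks}. We use the elementary inequality
\[
|1+\zeta^n|\ge c\min\{1,\dist(\zeta,\{\zeta^n=-1\})\}.
\]
At distance at least $n_j^{-1000}$ from its polar lines, the derivatives of order $k$ of a block $F$ of generation $j$ are bounded by $C_kn_j^{C_k}\sigma_j$. If this distance is kept from all the polar lines but one, say $\{z=p\}$, then $F$ is the sum of $\varrho_F(w)/(z-p)$ and a smooth remainder. The residue $\varrho_F$ and the remainder obey the same bounds. Note that $\sum_jn_j^{C_k}\sigma_j\to0$ as $n_0\to\infty$.

On $\Sigma(F)$ all these bounds improve to $C_ke^{-cn_j}$. For $j=0$ this is the choice of $\sigma_0$. For $j\ge1$ one of the denominators is at least $e^{cn_j}$ there, because $\tau_jn_j^3=n_j$. For the same reason $\mathsf b=1+O(e^{-cn_j})$ in $C^1$ on $\{||w|-R|\le\tau_j\}$.

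\textbf{Step 3: the structure}. For a block $F$ of generation $j$ we define, on $\Sigma(F)$,
\[
\mathcal A_F(W):=\bar\partial F(W)\,\frac{(\overline{u_z},\overline{u_w})}{|u_z|^2+|u_w|^2},
\]
and we set $\mathcal A_F:=0$ elsewhere. Then $\partial u\circ\mathcal A_F=\bar\partial F$. We claim that $\mathcal A_F$ extends smoothly across the poles and that
\begin{equation}\label{AF}
\|\mathcal A_F\|_{C^k}+\sup\frac{|\bar\partial F|}{1+|f|^2}\le C_k\exp\big(C_k\sqrt{n_j}-cn_j\big).
\end{equation}

Let $x\in\Sigma(F)$. By (a) and (b), the only blocks present near $x$ are $F$, its ancestors and at most one child. By (b) and Step 2, the ancestors older than the parent contribute $o(1)$ in every $C^k$ as $n_0\to\infty$. If $x$ is at distance at least $n_j^{-100}$ from the polar lines of the other blocks present, then $u=H+o(1)$ in every $C^k$ at $x$, and \eqref{AF} follows there.

Otherwise exactly one such line is that close to $x$. In suitable coordinates it is $\{z=p\}$, and
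\[
u=\tilde H+\frac{\varrho(w)}{z-p},\qquad \tilde H=H+o(1),\quad\varrho=o(1)\quad\text{in every }C^k.
\]
We check that at $x$
\begin{equation}\label{residue}
|\varrho|\ge e^{-2\sqrt{n_j}},\qquad|\varrho_w|\le2n_j|\varrho|.
\end{equation}
The contribution of $F$ to $\varrho$ is $O(e^{-cn_j})$ in $C^1$, hence negligible. There are two cases.
\begin{itemize}
\item The point $x$ lies in the tube of a child. In the coordinates of the child, $||w|-R|\le\tau_{j+1}$ and $p$ is a pole of its factor $\mathsf a$. The parent has no pole near $x$. The child has residue $\sigma_{j+1}\mathsf b(w)$ or $-\sigma_{j+1}\mathsf b(w)/n_{j+1}$, with $\mathsf b$ close to $1$ in $C^1$. This gives \eqref{residue}.
\item The point $x$ is near the covered rim. No child is present and the parent is not cut off there. By its explicit form, the residue of the parent has modulus at least $\exp(-Cn_{j-1}^3)\ge e^{-\sqrt{n_j}}$, and logarithmic derivative at most $Cn_{j-1}^5\le n_j$. Again \eqref{residue} holds.
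\end{itemize}

The vector field $\partial_w+(\varrho_w/\varrho)(z-p)\partial_z$ annihilates $\varrho/(z-p)$, and at $x$ it is $o(1)$-close to $\partial_w$. Hence $|\partial u|\ge c$. The form $\mathcal W:=(z-p)^2\partial u$ is smooth and bounded in every $C^k$, and
\[
|\mathcal W|\ge\max\big\{c|z-p|^2,\ |\varrho|-C|z-p|^2\big\}\ge c'|\varrho|.
\]
Since $\mathcal A_F=(z-p)^2\bar\partial F\otimes\overline{\mathcal W}/|\mathcal W|^2$, the first bound in \eqref{AF} follows from Step 2 and \eqref{residue}. The second follows from $1+|f|^2\ge c|\varrho|/|z-p|$.

Blocks of the same generation have disjoint supports. By \eqref{AF}, the series $\mathcal A:=\sum_F\mathcal A_F$ converges in every $C^k$, and (1), (2) and (4) hold. Moreover, $|\bar\partial f|\le1+|f|^2$ for $n_0$ large.

\textbf{Step 4: the energy}. Almost every line $\{w=\mathrm{const}\}$ misses $K$ and is not a polar line. On it $f$ is a finite sum of blocks and has compact support. Near each pole it has the form $c/(z-p)$ plus a smooth function. So it is a smooth map into $\cp^1$ whose degree is its number of poles, that is,
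\[
\int_\C\frac{|f_z|^2-|f_{\bar z}|^2}{(1+|f|^2)^2}=\pi\cdot\#\{\text{poles}\}.
\]
The integral of the right-hand side with respect to $w$ is controlled by the total polar area. The same holds with $z$ and $w$ exchanged. With the bound on $\bar\partial f$, this proves (3). Finally, $f$ is absolutely continuous, as a map into $\cp^1$, on almost every real line parallel to an axis. Hence $f\in W^{1,2}_{loc}$.
\end{proof}

\subsection{A map with a continuum of tangent maps}
We prove Theorem \ref{counter}. It suffices to treat $m=2$ and then to take the product with $\C^{m-2}$.

We construct nested bidiscs $\mathcal D_k=x_k+R_k\mathcal D$, with $x_k=(a_k,0)$, and functions $H_k$ holomorphic near $\mathcal D_k$ whose two partial derivatives do not vanish. Start with $\mathcal D_1=\mathcal D$ and $H_1=z+w$. Given $\mathcal D_k$ and $H_k$, apply Lemma \ref{cut} after rescaling, and call $f_k,\mathcal A_k$ the result. Thus
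\[
f_k=\frac{r_k}{z-a_k}\quad\text{on }x_k+\tfrac14R_k\mathcal D,\qquad r_k:=e^{-n_0}R_k.
\]
We take $n_0$ so large that $\|\mathcal A_k\|_{C^k}\le2^{-k-1}$, $r_k\le R_k/100$ and $r_k|dH_k|<1$ on $\mathcal D_k$. Set
\[
a_{k+1}:=a_k+(-1)^kr_k,\qquad H_{k+1}:=H_k+\frac{r_k}{z-a_k}.
\]
Then $\partial_wH_{k+1}=1$ and $\partial_zH_{k+1}(x_{k+1})\ne0$. Choose $R_{k+1}\le10^{-k}r_k$ so small that $\partial_zH_{k+1}\ne0$ and $R_{k+1}|dH_{k+1}|\le2^{-k}$ on $\mathcal D_{k+1}$. We have
\[
H_{k+1}(x_{k+1})=H_k(x_k)+(-1)^k+O(2^{-k}).
\]
So the $H_k$ are uniformly bounded on $\mathcal D_k$, and $H_{2k}(x_{2k})$ converges to some $h_\infty\in\C$.

Define $u:=H_1$ outside $\mathcal D_1$ and $u:=H_k+f_k$ on $\mathcal D_k\smallsetminus\mathcal D_{k+1}$. These definitions agree near the interfaces. The field $\mathcal A:=\sum_k\mathcal A_k$ is smooth and $\bar\partial u=\partial u\circ\mathcal A$ almost everywhere. Let $J$ be given by \eqref{JA}. We move the origin to $\lim x_k$, where $\mathcal A$ vanishes.

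The ball $B_\rho$ meets $\mathcal D_k\smallsetminus\mathcal D_{k+1}$ only if $\rho\ge R_{k+1}$. On the intersection, the energy of $u$ is at most $C\min\{\rho,R_k\}^2$. Indeed, $H_k$ is bounded with $|dH_k|\le C/R_k$; the total energy of $f_k$ is at most $CR_k^2$; and for $\rho\le R_k/4$ the function $f_k$ is a M\"obius transformation of $z$ on $B_\rho$. Summing over $k$, the energy of $u$ in $B_\rho$ is at most $C\rho^2$. Thus $u\in W^{1,2}(B,\cp^1)$ and its blow-ups are bounded.

Finally, fix $s>0$ and let $k\to\infty$ through even integers. We have $|x_{k+1}|+R_{k+1}=o(r_k)$, so
\[
u_{r_k/s}\to h_\infty+\frac{s}{s+z}
\]
almost everywhere, hence weakly in $W^{1,2}(B)$. The map $u-h_\infty$ has all the required properties.\qed

\appendix
\section{The polar foliation of a Lipschitz structure}

The following is a Lipschitz version of the fixed point constructions in \cite{RT2,Be1}.

\begin{lem}\label{polar}
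Let $J$ be an almost complex structure on $B_8$ with $J(0)=J_0$ and with a sufficiently small Lipschitz constant $\delta_0$. There is a Lipschitz map $\Phi:B\to\C^m$ with $\Phi(0)=0$ such that, almost everywhere,
\[
d\Phi(iX)=J(\Phi)\,d\Phi(X),\qquad |d\Phi-\Id|\le C\delta_0|x|^{1/2},
\]
and
\[
\frac{|\Phi(x)-x|}{|x|}+|d\Phi(\nu)-\nu|\le C\delta_0|x|\log\frac4{|x|}.
\]
\end{lem}
\begin{proof}
Let $\mathbb D_r\subset\C$ be the disc of radius $r$. A map $f:\mathbb D_3\to B_8$ is $J$-holomorphic if and only if $f_{\bar\zeta}=\mathcal M(f)f_\zeta$, where $\mathcal M:=(J+J_0)^{-1}(J_0-J)$. For $|a|=1$ we look for $f_a=\zeta(a+g)$ with $g(0)=0$. The equation becomes
\[
g_{\bar\zeta}=\mathcal N(a,g):=\zeta^{-1}\mathcal M\big(\zeta(a+g)\big)\,(a+g+\zeta g_\zeta).
\]
Since $\mathcal M(0)=0$ and $\mathcal M$ is $C\delta_0$-Lipschitz, for $g$ in a small ball of $W^{1,4}(\mathbb D_3)$ the map $\mathcal N$ takes values in $L^4$, is bounded by $C\delta_0$ and is $C\delta_0$-Lipschitz in $(a,g)$. Let $\mathcal C:L^4\to W^{1,4}$ be the Cauchy transform on $\mathbb D_3$ minus its value at $0$. The contraction principle gives a unique small solution $g_a$ of $g=\mathcal C\mathcal N(a,g)$. By Morrey's embedding,
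\begin{equation}\label{tangential}
|g_a(\zeta)-g_{a'}(\zeta)|\le C\delta_0|\zeta|^{1/2}|a-a'|.
\end{equation}
Uniqueness also gives $f_{\lambda a}(\zeta)=f_a(\lambda\zeta)$ for $|\lambda|=1$. Hence $\Phi(\zeta a):=f_a(\zeta)$ is well defined, and it is $J$-holomorphic on every line through the origin.

The coefficient $\mathcal M(f_a)$ is small in $C^{0,1/2}$, so Schauder estimates bound $f_a$ in $C^{1,1/2}(\mathbb D_{5/2})$. Then $|\partial_{\bar\zeta}g_a|\le C\delta_0$ on that disc, and therefore
\[
|g_a(\zeta)|\le C\delta_0|\zeta|\log(4/|\zeta|)\qquad\text{on }\mathbb D_2.
\]
For $r\le1$, the function $r^{-1}f_a(r\zeta)-\zeta a$ is thus bounded on $\mathbb D_2$ by $C\delta_0r\log(4/r)$. Its $\bar\zeta$-derivative has $C^{0,1/2}$-norm at most $C\delta_0r$. Schauder estimates at $\zeta=1$ give
\[
|\partial_rf_a(r)-a|\le C\delta_0r\log(4/r).
\]
This bounds the radial derivative of $\Phi-\Id$, and \eqref{tangential} bounds the tangential ones.
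\end{proof}

\end{document}
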